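\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Piecewise linear models of Lorenz maps]
{Infinite renormalization and conjugacy to piecewise linear Lorenz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematical classification:} 37E05, 37E20.}

\begin{abstract}
We determine which infinitely renormalizable expanding Lorenz maps of
bounded type are conjugate to piecewise linear maps with finitely many
pieces. For a stationary type, this happens exactly when the two
renormalization words end with the same letter. In particular,
infinitely renormalizable piecewise linear Lorenz maps exist. We give a
fixed point of renormalization with three pieces and rational
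coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A {\em Lorenz map} is a self-map $f$ of an interval $[v,u]$ which is
continuous and strictly increasing on each side of an interior point
$c$, with one-sided limits $f(c_-)=u$ and $f(c_+)=v$. Such maps
describe the return dynamics of geometric Lorenz flows. We call $f$
{\em expanding} if the preimages of $c$ are dense. This is a
topological condition, and it allows slopes smaller than $1$.

Let $\mathcal P$ be the class of Lorenz maps that consist of finitely
many linear pieces. Let $\mathcal D\supset\mathcal P$ be the class of
Lorenz maps whose branches are absolutely continuous with derivative
$e^{\varphi}$, where $\varphi$ has bounded variation. We ask which
expanding Lorenz maps are topologically conjugate to a map in
$\mathcal P$, or in $\mathcal D$.

For constant slope the answer is classical. Following Parry \cite{P},
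Glendinning \cite{G} characterized the expanding Lorenz maps that are
conjugate to $\beta$-transformations: they are finitely
renormalizable, with only periodic renormalizations. Cui and Ding
\cite{CD} proved that a second slope gives nothing new. A Lorenz map
with two linear pieces and average slope greater than $1$ is finitely
renormalizable and is conjugate to a $\beta$-transformation (see also
\cite{DS}).

For continuous interval maps, no finite number of pieces suffices.
Martens and Tresser \cite{MT} proved that a continuous piecewise linear
map with nonzero slopes is never infinitely renormalizable. The period
doubling case was found independently by Jim\'enez L\'opez and Snoha
\cite{JS}. Alsed\`a, Jim\'enez L\'opez and Snoha \cite{AJS} showed that
continuous piecewise smooth maps with nonvanishing derivative have only
period doubling solenoids.

These results suggest that a map in $\mathcal P$ cannot be infinitely
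renormalizable. We show that it can, and we find all the combinatorics
of bounded type that occur.

\subsection{Renormalization of expanding Lorenz maps}

If $J$ is an open interval containing $c$, we write $J^L$ and $J^R$ for
the left and right components of $J\setminus\{c\}$. We use the notion
of renormalization of \cite{MM,B}. It is the one attached to nice pairs
in \cite{CD}; see \cite{D,CO} for its relation with other definitions.

Let $f$ be an expanding Lorenz map. An interval $J=(p,q)$ with
$v<p<c<q<u$ is a {\em renormalization interval} if there are
$\ell,r\ge2$ with the following properties. The iterate $f^\ell$ is
continuous on $[p,c)$ and fixes $p$. The iterate $f^r$ is continuous on
$(c,q]$ and fixes $q$. The first return map to $J$ is $f^\ell$ on $J^L$
and $f^r$ on $J^R$. This return map, restricted to
$[f^r(c_+),f^\ell(c_-)]$, is again an expanding Lorenz map.

Renormalization intervals are nested, and $Rf$ denotes the map given by
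the largest one. The {\em type} of $Rf$ is the pair $(w^L,w^R)$ of
words in $L,R$, of lengths $\ell$ and $r$, which record the sides of
$c$ visited by $J^L$ and $J^R$ before they return. The word $w^L$
begins with $LR$, and $w^R$ begins with $RL$.

The map $f$ is {\em infinitely renormalizable} if $R^nf$ is defined for
all $n$. We call the passage from $R^nf$ to $R^{n+1}f$ {\em step $n$}.
The map has {\em bounded type} if the words of all steps have length at
most some $\ell_*$. For the existence of maps with prescribed
combinatorics, see \cite{HS,MM}.

\begin{definition}
A step is {\em merging} if its two words end with the same letter. It
is {\em period doubling} if its type is $(LR,RL)$.
\end{definition}

Period doubling steps are not merging.

\subsection{Main result and ideas of proof}

Consider the following condition.
\begin{itemize}
\item[(U)] There is $N$ such that every run of consecutive non-merging
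steps contains at most $N$ steps that are not period doubling.
\end{itemize}

\medskip
\noindent{\bf Main Theorem.} {\it Let $f$ be an infinitely
renormalizable expanding Lorenz map of bounded type.
\begin{enumerate}
\item $f$ is conjugate to a map in $\mathcal D$ if and only if {\rm(U)}
holds.
\item $f$ is conjugate to a map in $\mathcal P$ if and only if {\rm(U)}
holds and infinitely many steps are merging.
\end{enumerate}}

\begin{corollary}\label{stationary}
Suppose that all steps of $f$ have the same type $(w^L,w^R)$. Then $f$
is conjugate to a map in $\mathcal P$ if and only if $w^L$ and $w^R$
end with the same letter. In that case ten linear pieces suffice.
\end{corollary}

Already three pieces can give infinite renormalization.

\begin{theorem}\label{example}
The Lorenz map
\[
f_*(x)=\begin{cases}
(9/8)^4\,x+7, & -128/81\le x<0,\\
(8/9)^2\,(x-2), & 0<x\le 143/31,\\
(9x-25)/8, & 143/31\le x\le 7,
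\end{cases}
\]
satisfies $f_*^4(\lambda x)=\lambda f_*(x)$ with $\lambda=2/81$. It is
a fixed point of $R$ up to scale, of type $(LRRR,RLRR)$. It is
expanding, its average slope is greater than $1$, and all its periodic
orbits have multiplier $9/8$. It has no absolutely continuous invariant
probability measure.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By Theorem \ref{example}, the theorem of \cite{CD} is sharp in
the number of pieces, and the theorem of \cite{MT} fails once a single
discontinuity is allowed.

\item The stationary period tripling type $(LRR,RLR)$ occurs in
$\mathcal P$. Stationary period doubling occurs in $\mathcal D$ but not
in $\mathcal P$. The other stationary monotone types $(LR^m,RL^n)$ do
not occur even in $\mathcal D$.

\item Bounded type is used in both directions of the proof. We do not
classify maps of unbounded type.
\end{enumerate}
\end{remark}

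For necessity we adapt the idea of \cite{MT,AJS}, which is to compare
the multiplier of a periodic orbit with the expansion of the gaps
between its points. In a non-merging run, images of the two branches
interlace near $c$ at every scale, and each scale contributes to this
expansion. As a result, the relative overlaps of the two branches have
a bounded sum over the run.

The converse is the main part. We look for the logarithm $\varphi$ of
the slope, and recover the conjugacy from a conformal measure, in the
spirit of \cite{P}. A constant $\varphi$ grows exponentially under
renormalization, so it has to be corrected at infinitely many levels.
Each correction appears to need new break points. The key observation
is that, when a merging step lies ahead, a correction can be made with
four break points, {\em and the same four points can make another
correction later}. Condition (U) says that only boundedly many
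corrections are in progress at any level.

Section 2 describes the towers of $f$. Section 3 proves the bound on
overlaps, and Section 4 constructs the corrections. The Main Theorem
and Corollary \ref{stationary} are proved in Section 5, and Theorem
\ref{example} in Section 6.

\section{Towers and entry intervals}

In Sections 2--5, $f$ is as in the Main Theorem. We have $f(v)>v$ and
$f(u)<u$, since the orbits of $c_\pm$ return to the closure of the
renormalization interval. Extend both branches of $f$ with slope $2$
until they meet the diagonal, at $p_0<v$ and $q_0>u$. Put
$I_0=(p_0,q_0)$. For $n\ge1$, let $I_n=(p_n,q_n)$ be the $n$th
renormalization interval. Let $F_n$ be the first return map of $f$ to
$I_n$, and $T^e_n$ its return time on $I_n^e$. Put
\[
v_n=F_n(c_+),\qquad u_n=F_n(c_-),\qquad C_n=(v_n,u_n).
\]
Thus $R^nf$ is the restriction of $F_n$ to $\overline{C_n}$, and
$\overline{I_{n+1}}\subset C_n\subset I_n$.

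Since the preimages of $c$ are dense, $F_n$ has no fixed point in
$I_n$. It moves the points of $I_n^L$ to the right and those of $I_n^R$
to the left. The interval $C_n$ is forward invariant under $F_n$, and
every orbit in $I_n$ enters it. Also $\bigcap I_n=\{c\}$, because
$T_n^e\ge 2^n$.

For $k<m$ and $e\in\{L,R\}$, the {\em $(k,m)$-tower} over $I_m^e$
consists of the {\em floors} $F_k^i(I_m^e)$, where $i\ge0$ is less than
the time of return to $I_m$. The floors lie in $C_k$ and do not contain
$c$. Two floors that meet return to $I_m$ after the same number of
steps. So the floors of one tower are pairwise disjoint, although the
two towers may overlap. For $k<n<m$, each $(k,m)$-floor lies in a
$(k,n)$-floor, and those that meet $I_n$ are the $(n,m)$-floors.

The components of the set of points of $I_k$ whose $F_k$-orbit meets
$I_m$ are the {\em entry intervals} of $I_m$ in $I_k$. They include
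$I_m$, with entry time $0$. The orbits of $p_m$ and $q_m$ avoid $I_m$.
Hence each entry interval is mapped homeomorphically onto $I_m$ at its
entry time, and its images up to that time are disjoint.

Let $\varphi$ be a function on $I_0$. The {\em induced function} on
$I_n$ is
\[
\varphi_n(x)=\sum_{0\le i<T_n^e}\varphi(f^i(x)),\qquad x\in I_n^e .
\]
For an entry interval $J$ of $I_m$ in $I_k$, let $S_J$ be the sum of
$\varphi_k$ along the $F_k$-orbit before entry, as a function on $J$.
If $\varphi$ has total variation $V$, then by disjointness
\begin{equation}\label{var}
\operatorname{Var}(\varphi_n|_{I_n^e})\le V,\qquad
\operatorname{Var}(S_J)\le V .
\end{equation}

\begin{lemma}\label{private}
Let $k\le j$, $m\ge j+4$ and $e\in\{L,R\}$. Each of $I_{j+1}^L$ and
$I_{j+1}^R$ contains a floor $F_k^i(I_m^e)$, $i\ge1$, such that the
preceding floor $F_k^{i-1}(I_m^e)$ meets no other $(k,m)$-floor.
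\end{lemma}

\begin{proof}
By symmetry let $e=L$. Put $F=F_{m-1}$. We claim that $F(I_m^L)$ meets
no floor $F^s(I_m^R)$. Otherwise both lie in the same entry interval of
$I_m$. The right endpoint $u_{m-1}$ of the first is sent to $u_m$ at
the entry time, and the right endpoint $F^s(q_m)$ of the second is sent
to $q_m\ge u_m$. So $F^s(q_m)\ge u_{m-1}$. This is impossible, because
the $F$-orbit of $q_m$ stays in $C_{m-1}$.

Let $t$ be the time of return of $I_{m-1}^L$ to $I_{m-1}$ under $F_k$.
No floor $F_k^i(I_m^L)$ with $i\le t$ meets the other tower, since an
intersection would persist up to $i=t$ and contradict the claim.

As $m-1\ge j+3$, the $F_{j+2}$-itinerary of $I_{m-1}^L$ before its
return begins with $LR$. So its $F_{j+1}$-itinerary begins with
$w^Lw^R$, where $(w^L,w^R)$ is the type of step $j+1$. This word
contains both letters after its first position. They give the required
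floors, with $1\le i<t$.
\end{proof}

\section{Overlaps in a non-merging run}

In this section $f\in\mathcal D$. Let $\varphi$ be the logarithm of the
right derivative of the extended map, and $V$ its variation. Then
$F_n'=e^{\varphi_n}$. Put
\[
Z_n=(F_n(v_n),F_n(u_n)),\qquad \zeta_n=|Z_n|/|C_n| .
\]
The interval $Z_n$ is the overlap of the two branches of $R^nf$.

\begin{theorem}\label{overlap}
There is $K$, depending only on $V$ and $\ell_*$, such that
$\sum_{j=k}^n\zeta_j\le K$ whenever steps $k,\dots,n$ are all
non-merging.
\end{theorem}

\subsection{Technical lemmas}

\begin{lemma}\label{slopes}
There is $\Lambda=\Lambda(V,\ell_*)$ such that, for all $n$,
\[
\Lambda^{-1}\le F_n'\le\Lambda,\qquad |C_{n+1}|\le\theta|C_n|,
\qquad\text{where }\theta=\Lambda/(1+\Lambda).
\]
\end{lemma}

\begin{proof}
The map $F_n$ moves points away from the fixed points $p_n$ and $q_n$.
So each branch has slope at least $1$ somewhere, and $F_n'\ge e^{-V}$
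by (\ref{var}).

The $F_n$-orbit of $v_n$ reaches $C_n^R$ within $\ell_*$ steps. Hence
$C_n^L$ is covered, up to finitely many points, by the first $\ell_*$
preimages of $C_n^R$ under the left branch. This gives
$|C_n^L|\le\ell_*e^{\ell_*V}|C_n^R|$. Since $F_n(C_n^R)\subset C_n$,
the average slope on $C_n^R$ is bounded. By (\ref{var}), so is the
slope on $I_n^R$. The left branch is symmetric.

Finally, $F_n(C_{n+1}^L)$, $F_n(C_{n+1}^R)$ and $C_{n+1}$ are disjoint
subsets of $C_n$. So $|C_n|\ge(1+\Lambda^{-1})|C_{n+1}|$.
\end{proof}

\begin{lemma}\label{nonmerging}
Suppose that step $n$ is non-merging. Then $F_n$ has an orbit
$P_-<c<P_+$ of period $2$, and
\begin{equation}\label{cover}
|C_n|\le(1+\Lambda)(P_+-P_-).
\end{equation}
If the step is not period doubling, then
$\zeta_n\ge(1+\Lambda)^{-1}(1+\Lambda^{\ell_*})^{-1}$.
\end{lemma}

\begin{proof}
Write $F=F_n$. The last floors of the two $(n,n+1)$-towers lie on
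opposite sides of $c$, and both their images contain $C_{n+1}$. So
$c\in C_{n+1}\subset Z_n$. Let $c_*\in C_n^L$ be the preimage of $c$.
On $(c_*,c)$ the map $F^2$ is continuous, with limits $v_n<c_*$ and
$F(u_n)>c$ at the two ends. It therefore has a fixed point $P_-$; put
$P_+=F(P_-)$. The interval $C_n$ is the union of $[P_-,P_+]$,
$F((P_-,c))$ and $F((c,P_+))$, which gives (\ref{cover}).

Neither of $P_\pm$ lies in $I_{n+1}$, since it would be fixed by
$F_{n+1}$. Hence $I_{n+1}\subset(P_-,P_+)$. If $Z_n\subset[P_-,P_+]$,
then $(P_-,P_+)$ is a renormalization interval. It equals $I_{n+1}$ by
maximality, and the step is period doubling.

Otherwise we may assume $F(u_n)>P_+$. Then $Z_n$ contains both
$(c,P_+)$ and $J=(P_+,F(u_n))$. Until it covers $c$, the interval
$F^i(J)$ has left endpoint $P_+$ or $P_-$ and right endpoint
$F^{i+2}(c_-)$. For $i=|w^L|-2$ this right endpoint would be
$u_{n+1}\in(c,P_+]$. So $F^i(J)\supset(P_-,c)$ for some $i\le\ell_*$.
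Therefore $P_+-P_-\le(1+\Lambda^{\ell_*})|Z_n|$, and (\ref{cover})
completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{overlap}}

Let $P_\pm$ be the orbit of period $2$ of $F_n$, and let $O$ be its
$F_k$-orbit. For $k\le j\le n$, the set $O\cap I_j$ is a periodic orbit
of $F_j$ contained in $C_j$. The {\em $j$-colour} of one of its points
is the side of $c$ that contains its $F_j$-preimage in this orbit.

Since step $j$ is non-merging, the $(j+1)$-colour determines the
$j$-colour by a bijection. Thus two points of $O\cap I_j$ have the same
$j$-colour exactly when they have the same $k$-colour, and we simply
speak of their colour. The points $P_-$ and $P_+$ are neighbours in $O$
and have different colours.

For $y\in O\setminus\{P_\pm\}$, look from $y$ in the direction of $c$.
Let $y'$ be the first point of $O$ that one meets, and $y''$ the first
point with the colour of $y$. The latter may lie beyond $c$.

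As $y$ varies, the intervals between $y$ and $y'$ run once through the
gaps of $O$ other than $(P_-,P_+)$. The map $F_k$ sends these gaps onto
the intervals between consecutive points of equal colour. Because
$P_\pm$ have different colours, the intervals between $y$ and $y''$ run
once through these images. So the product of the average slopes of
$F_k$ on the gaps is
\[
\Pi=\prod_{y\ne P_\pm}\frac{|y-y''|}{|y-y'|}.
\]
Compare each average slope with the slope at $y$. By (\ref{var}) and
Lemma \ref{slopes},
\begin{equation}\label{Pi}
\Pi\le e^{2V}\prod_{y\ne P_\pm}F_k'(y)
=e^{2V}\frac{F_n'(P_-)F_n'(P_+)}{F_k'(P_-)F_k'(P_+)}
\le e^{2V}\Lambda^4 .
\end{equation}

We now bound $\Pi$ from below. Every factor is at least $1$. Let
$P_-=r_0<r_1<\cdots$ be the points of $O\cap[P_-,q_k)$ whose right
neighbour has the other colour. If $i\ge1$ and $y$ is the right
neighbour of $r_i$, then the factor of $y$ is
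\begin{equation}\label{factor}
1+\frac{r_i-r_{i-1}}{y-r_i}.
\end{equation}

Put $a_j=F_j^2(P_-)$. The largest point of $O\cap I_j$ is $F_j(P_-)$,
and it has $j$-colour $L$. Its image $a_j$ is the largest point with
$j$-colour $R$. So $a_j$ is one of the $r_i$, and its right neighbour
lies in $C_j$. Either $a_{j+1}$ or its right neighbour has $j$-colour
$R$, so $a_{j+1}\le a_j$. Also $a_n=P_-$.

For $a_{j+1}<r_i\le a_j$, the denominator in (\ref{factor}) is at most
$|C_j|$, and the numerators add up to $a_j-a_{j+1}$. The same argument
applies to the left of $c$, with $F_j^2(P_+)$ in place of $a_j$. Put
\[
D_j=F_j^2(P_-)-F_j^2(P_+),\qquad x_j=\frac{D_j-D_{j+1}}{|C_j|}\ge0 .
\]
We obtain $\sum_{j=k}^{n-1}x_j\le\Pi$.

Since $D_n<0$, Lemma \ref{slopes} gives
$D_j/|C_j|\le\sum_{i=j}^{n-1}\theta^{i-j}x_i$. Moreover $F_j^2$ is
continuous on $[P_-,c)$ and on $(c,P_+]$, so
\[
|Z_j|\le D_j+\Lambda^2(P_+-P_-)\le D_j+\Lambda^2\theta^{n-j}|C_j| .
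\]
Summing over $j$ gives $\sum_{j=k}^n\zeta_j\le(\Pi+\Lambda^2)/(1-\theta)$,
and (\ref{Pi}) finishes the proof. \hfill$\Box$

\subsection{Period doubling}

The last step of the following argument is the one used in \cite{MT}.

\begin{proposition}\label{doubling}
If $f\in\mathcal P$, then infinitely many steps are not period
doubling.
\end{proposition}

\begin{proof}
Suppose that all late steps are period doubling. A {\em break} of $F_n$
is a point of $I_n\setminus\{c\}$ where the slope changes. For a period
doubling step, the four $(n,n+1)$-floors are disjoint. So the number of
breaks does not increase with $n$, and it is eventually constant. From
then on, every break of $F_n$ lies in a floor and gives one break of
$F_{n+1}$ with the same ratio of slopes. In particular there are no
breaks outside $C_n$, and none on the orbit of period $2$.

Let $\rho_n$ be the multiplier of that orbit. For large $n$, the map
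$F_{n+1}$ has the constant slope $\rho_n>1$ on both components of
$I_{n+1}\setminus C_{n+1}$. It fixes $p_{n+1}$ and $q_{n+1}$, and moves
$v_{n+1}$ and $u_{n+1}$ by at most $|C_{n+1}|$. Hence
\[
(\rho_n-1)(|I_{n+1}|-|C_{n+1}|)\le2|C_{n+1}|.
\]
Here $C_{n+1}=Z_n$. By (\ref{cover}) and Theorem \ref{overlap},
$|C_{n+1}|/|I_{n+1}|\le(1+\Lambda)\zeta_n\to0$. So $\rho_n\to1$.

Every slope of $F_{n+1}$ is $\rho_n$ times a product of break ratios
and their inverses, taken from a fixed finite set. So
$\rho_{n+1}/\rho_n^2$ takes finitely many values. Since it tends to
$1$, it eventually equals $1$. This contradicts $1<\rho_n\to1$.
\end{proof}

\section{Construction of the slopes}

From now on $f$ is only a topological model. All measures below that
are used in estimates have no atoms, so identities and inequalities
between functions are understood outside countable sets.

An {\em $n$-excursion} is a finite $F_n$-orbit $x_0,\dots,x_{t-1}$ in
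$C_n$ with $x_1,\dots,x_{t-1}\notin C_{n+1}$. We identify a vector
$s_n=(s_n^L,s_n^R)$ with the function equal to $s_n^e$ on $C_n^e$.

\subsection{From slopes to a conjugacy}

\begin{proposition}\label{realize}
Let $\varphi$ have bounded variation and be a positive constant on
$I_0\setminus C_0$. Suppose that there are a constant $K_0$ and a
bounded sequence of vectors $s_n$ such that:
\begin{enumerate}
\item both entries of $s_n$ are positive, and are at least $2$ unless
step $n$ is period doubling;
\item the sum of $\varphi_n-s_n$ along any $n$-excursion has absolute
value at most $K_0$.
\end{enumerate}
Then there is an increasing homeomorphism $h$ such that both branches
of $hfh^{-1}$ are absolutely continuous, with derivative
$\exp(\varphi\circ h^{-1})$.
\end{proposition}

\begin{proof}
We first show that there is $K\ge0$ such that, for all $n$,
\begin{equation}\label{entry}
\varphi_n\le K,\qquad S_J\ge-K,\qquad \sum_J\sup e^{-S_J}<\infty ,
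\end{equation}
where $J$ runs over the entry intervals of $I_{n+1}$ in $I_n$. The
first bound follows from (2) with $t=1$ and from (\ref{var}).

Let $\sigma_n$ be the smaller entry of $s_n$, and let $\sigma_{-1}$ be
the value of $\varphi$ outside $C_0$. Before entering $I_{n+1}$, an
$F_n$-orbit makes $a\ge0$ steps outside $C_n$, all on one side of $c$.
It then makes $b\ge0$ steps in $C_n$. The second part is an
$n$-excursion. For $n\ge1$, the first part, read as an orbit of
$F_{n-1}$, is an $(n-1)$-excursion of length at least $a$. Therefore
\[
S_J\ge a\sigma_{n-1}+b\sigma_n-2K_0
\]
at the starting point, which gives the second bound.

An entry interval is determined by its itinerary. For given $a$ and $b$
there are at most $2^{b+1}$ itineraries. If step $n$ is period
doubling, there are at most two, since the orbit stays on one side of
$c$ until it enters $I_{n+1}$. By (1), the series in (\ref{entry})
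converges.

Composing first entries, we see that
$\Sigma_n=\sum_J\sup e^{-S_J}$ is finite when $J$ runs over the entry
intervals of $I_n$ in $I_0$. So for each $m$ there is a probability
measure $\mu_m$, carried by the entry intervals of $I_m$ and
proportional to Lebesgue measure on $I_m$, such that
\begin{equation}\label{conformal}
\mu_m(f(A))=\int_Ae^{\varphi}\,d\mu_m
\end{equation}
for every Borel set $A$ outside $I_m$ and on one side of $c$. It is
obtained by pulling back Lebesgue measure with the weights $e^{-S_J}$
and normalizing. For $n\le m$, and any entry interval $J$ of $I_n$,
\begin{equation}\label{mass}
\Sigma_n^{-1}\inf e^{-S_J}\le\mu_m(J)\le\sup e^{-S_J}.
\end{equation}

Let $n<m$. By (\ref{entry}), every entry interval of $I_{n+1}$ in $I_n$
has measure at most $e^K\mu_m(I_{n+1})$. Two of them have measure at
least $e^{-K}\mu_m(I_{n+1})$, namely $I_{n+1}$ and its preimage under
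the left branch of $F_n$. Pull back to $I_0$ and use (\ref{var}). Each
entry interval of $I_{n+1}$ then carries at most the fraction
$\gamma=(1+e^{-2K-V})^{-1}$ of the entry interval of $I_n$ that
contains it. So every entry interval of $I_n$ has measure at most
$\gamma^n$, for $n\le m$.

Let $\mu$ be a weak limit point of $(\mu_m)$. Fix $n$ and
$\varepsilon>0$. By (\ref{mass}), a fixed finite family of entry
intervals of $I_n$ carries all but $\varepsilon$ of every $\mu_m$ with
$m\ge n$. A small neighbourhood of any point meets at most two members
of this family. So every atom of $\mu$ is at most
$2\gamma^n+\varepsilon$, and $\mu$ has no atoms.

Every open interval contains a preimage of $c$, and therefore an entry
interval of some $I_n$. By (\ref{mass}), $\mu$ has full support. The
function $\varphi$ has only countably many discontinuities, so
(\ref{conformal}) passes to the limit for closed intervals $A$ that
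avoid $c$. Now take $h(x)=\mu((p_0,x))$.
\end{proof}

\subsection{Corrections that can be repeated}

We write $\one_A$ for the indicator function of $A$. Subtracting
$\one_{C_k^e}$ from $\varphi$ lowers $s_k^e$ by $1$. Doing this at
infinitely many levels would destroy bounded variation. The next lemma
imitates $\one_{C_k^e}$ by the indicators of two intervals, and leaves
two prescribed intervals behind at a deeper level.

\begin{lemma}\label{key}
Let $k\le j$ and $m\ge j+4$, and suppose that step $j$ is merging. Then
the last floors of both $(k,j+1)$-towers lie on the same side
$\epsilon$ of $c$. Fix $e,e_1,e_2\in\{L,R\}$. For any intervals
$B'\subset\overline{C_m^{e_1}}$ and $H'\subset\overline{C_m^{e_2}}$,
possibly degenerate, there are intervals $B\subset\overline{C_k^e}$ and
$H\subset\overline{C_k^\epsilon}$ such that the function
\[
\eta=\one_B+\one_H-\one_{C_k^e}
\]
has the following properties.
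\begin{enumerate}
\item $\eta_m=\one_{B'}+\one_{H'}$ on $C_m$.
\item For $k\le n<m$, the sum of $\eta_n$ along any $n$-excursion has
absolute value at most $3$.
\end{enumerate}
The endpoints of $B$ and $H$ depend continuously on those of $B'$ and
$H'$.
\end{lemma}

\begin{proof}
The statement on $\epsilon$ holds because the two words of step $j$
have the same last letter. By symmetry let $e=R$. Write $F=F_k$ and
$u=u_k$. By Lemma \ref{private}, choose floors
\[
F^{i_1}(I_m^{e_1})\subset I_{j+1}^R,\qquad
F^{i_2}(I_m^{e_2})\subset I_{j+1}^L
\]
whose preceding floors meet no other $(k,m)$-floor. These preceding
floors lie in last floors of the $(k,j+1)$-towers, so they are on the
side $\epsilon$. Put
\[
J_1=F^{i_1-1}(B'),\qquad J_2=F^{i_2-1}(H').
\]
Then $J_2$ lies to the left of $J_1$. Let $H_0$ be the interval between
them, and let $U=F(H_0)=(x_-,x_+)$. Since $i_1,i_2\ge1$, we have
\[
I_m\subset U\subset C_{j+1}.
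\]
Define
\[
B=(x_+,F(x_-)),\qquad H=J_2\cup H_0\cup J_1,\qquad W=(F(x_-),u).
\]

The point $F(x_-)$ lies in the closure of the floor $F(I_{j+1}^L)$,
which is to the right of $I_{j+1}$ and has right endpoint $u$. So
$C_k^R$ is the union of the three consecutive intervals $(c,x_+)$, $B$
and $W$. The image of this floor is disjoint from it and has right
endpoint $F(u)<u$. Hence $F(u)\le F(x_-)$, and the preimage of $W$ in
$C_k$ is exactly $(x_-,c)$.

The preimage of $U$ in $C_k$ is $H_0\cup H_1$, where $H_1$ is on the
side opposite to $\epsilon$ and may be empty. Put
$\xi=\one_U+\one_W$. On $C_k$ we get
\[
\xi-\xi\circ F=\one_{(c,x_+)}+\one_W-\one_{H_0}-\one_{H_1},
\]
and therefore
\begin{equation}\label{identity}
\eta=\xi\circ F-\xi-\one_{H_1}+\one_{J_1}+\one_{J_2}.
\end{equation}

No $(k,j+1)$-floor meets $H_1$, because these towers return to
$I_{j+1}$ only from the side $\epsilon$. This is where the merging
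hypothesis is essential.

To prove (1), sum (\ref{identity}) along the $F$-orbit of $x\in C_m$
until it returns to $I_m$. The coboundary contributes $0$, since
$\xi=1$ on $I_m$. The orbit avoids $H_1$. By the choice of floors, it
visits $J_1$ once if $x\in B'$, and never otherwise. The same holds for
$J_2$ and $H'$.

To prove (2), read an $n$-excursion as an $F$-orbit, stopping just
before $x_t=F_n(x_{t-1})$. This orbit can meet $C_{n+1}$ only at its
first point. The coboundary contributes at most $1$ in absolute value.
After a visit to $J_1$, the orbit enters $C_m\subset C_{n+1}$ before it
can visit $J_1$ again. So $J_1$ is visited at most once, and likewise
$J_2$. If $n>j$, the orbit avoids $H_1$. If $n\le j$, a visit to $H_1$
is followed at once by a point of $U\subset C_{n+1}$, so only the last
point can lie in $H_1$. The sum is thus between $-2$ and $3$.

The floors were chosen independently of $B'$ and $H'$, which gives the
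continuity.
\end{proof}

A {\em chain} is a finite or infinite sequence of pairs $(k_i,e_i)$,
$i\ge1$, where $e_i\in\{L,R\}$, with the following property. For each
$i$ there is a merging step $j_i\ge k_i$, and $k_{i+1}\ge j_i+4$ unless
$i$ is the last index.

\begin{theorem}\label{chain}
For every chain there are two intervals $B,H\subset\overline{C_{k_1}}$
such that $\psi=\one_B+\one_H$ has the following property. For every
$n$, the function induced on $C_n$ by
\[
\psi-\sum_{k_i\le n}\one_{C_{k_i}^{e_i}}
\]
has sum at most $3$ in absolute value along any $n$-excursion.
\end{theorem}

\begin{proof}
Let $\epsilon_i$ be the side given by Lemma \ref{key} for $k_i$ and
$j_i$. Let $X_i$ be the compact space of pairs of closed intervals in
$\overline{C_{k_i}^{e_i}}$ and $\overline{C_{k_i}^{\epsilon_i}}$.
Lemma \ref{key}, with $k=k_i$ and $m=k_{i+1}$, gives continuous maps
$X_{i+1}\to X_i$.

If the chain is infinite, choose a point $(B_i,H_i)_{i\ge1}$ of the
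inverse limit, which is nonempty by compactness. If it is finite, apply
the lemma at the last index with $m=j_i+4$ and with $B',H'$ single
points, and work backwards. Put $B=B_1$ and $H=H_1$.

Let $\eta^{(i)}=\one_{B_i}+\one_{H_i}-\one_{C_{k_i}^{e_i}}$. By Lemma
\ref{key}(1) and induction on $i$, the functions
\[
\psi-\sum_{l\le i}\one_{C_{k_l}^{e_l}}\qquad\text{and}\qquad\eta^{(i)}
\]
induce the same function on $C_n$ for all $n\ge k_i$. For
$k_i\le n<k_{i+1}$, the assertion is now Lemma \ref{key}(2). The same
holds after the last index of a finite chain, where the induced
function vanishes from level $j_i+4$ on. For $n<k_1$, an $n$-excursion
can meet $B\cup H$ only at its first point.
\end{proof}

\section{Proof of the Main Theorem}

\noindent{\bf Step 1. Necessity.} The conditions of the theorem are
invariant under conjugacy, so assume $f\in\mathcal D$. By Lemma
\ref{nonmerging}, each non-merging step that is not period doubling
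contributes a definite amount to the sum in Theorem \ref{overlap}. This
proves (U). If only finitely many steps are merging, then by (U) all
late steps are period doubling. By Proposition \ref{doubling}, $f$ is
then not in $\mathcal P$.

\medskip
\noindent{\bf Step 2. Notation for sufficiency.} Assume (U). Let $M_n$
be the $2\times2$ matrix whose row $e$ counts the letters $L$ and $R$
in the word $w^e$ of step $n$. Its row sums lie between $2$ and
$\ell_*$, and the vectors $T_n=(T_n^L,T_n^R)$ satisfy
$T_{n+1}=M_nT_n$.

Given a constant $\tau$ and vectors $A_1,A_2,\dots$, the function
\begin{equation}\label{formal}
\tau-\sum_{1\le k\le n}\ \sum_e A_k^e\,\one_{C_k^e}
\end{equation}
induces on $C_n$ the vector $s_n$ given by
\begin{equation}\label{recursion}
s_0=(\tau,\tau),\qquad s_{n+1}=M_ns_n-A_{n+1}.
\end{equation}

\medskip
\noindent{\bf Step 3. Finitely many merging steps.} In this case all
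steps from some $k$ on are period doubling. Put $s_n=(2,2)$ for
$n\le k$ and $s_n=4^{k-n}(2,2)$ for $n>k$. Define $\tau$ and $A_n$ by
(\ref{recursion}). Then $\sum_n|A_n|<\infty$, so (\ref{formal})
converges to a function $\varphi$ of bounded variation as
$n\to\infty$. On $C_n$, the difference $\varphi_n-s_n$ is uniformly
bounded and vanishes outside $C_{n+1}$. Proposition \ref{realize} shows
that $f$ is conjugate to a map in $\mathcal D$.

It remains to find a model in $\mathcal P$ when (U) holds and
infinitely many steps are merging. We assume this from now on.

\medskip
\noindent{\bf Step 4. Choice of $\tau$.} We want integer vectors $A_n$
that vanish inside blocks of period doubling steps. Consider a maximal
such block, consisting of steps $k,\dots,k+d-1$. For $1\le i\le d$ the
two entries of $T_{k+i}$ are equal, and we denote their common value
also by $T_{k+i}$. We require
\begin{equation}\label{tau}
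\tau T_{k+1}\in2^{1-d}\,[2,\tfrac52]+\mathbb Z .
\end{equation}
This condition defines a family of closed intervals of length
$1/(2T_{k+d})$, repeated with period $1/T_{k+1}$. Any closed interval
of length $3/(2T_{k+1})$ contains one of them.

In particular $[2,11/4]$ contains an interval of the family of the
first block. If the next block starts at step $k'$, then $k'>k+d$, and
so $T_{k'+1}\ge4T_{k+d}$. Hence every interval of one family contains
an interval of the next. By nested intervals, some $\tau\in[2,3)$
satisfies (\ref{tau}) for all blocks.

For each block, take $t\equiv\tau T_{k+1}\pmod 1$ with
$2^{d-1}t\in[2,5/2]$, and put
\[
s_{k+i}=2^{i-1}(t,t),\qquad 1\le i\le d .
\]
For every other $n$, let $s_n$ be the vector in $[2,3)^2$ that is
congruent to $\tau T_n$ modulo $\mathbb Z^2$. Then $s_n\in(0,3)^2$ for
all $n$. Also $s_n\in[2,3)^2$ unless steps $n-1$ and $n$ are both
period doubling.

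The vectors $A_{n+1}=M_ns_n-s_{n+1}$ have integer entries. They vanish
if steps $n-1$ and $n$ are both period doubling. Otherwise their
entries lie between $1$ and $3\ell_*$.

\medskip
\noindent{\bf Step 5. Finitely many chains.} List each pair $(n,e)$,
$n\ge1$, with multiplicity $A_n^e$. Let $j(n)$ be the first merging
step with $j(n)\ge n$. Call $(n,e)$ {\em active} at the levels $m$ with
$n\le m<j(n)+4$.

Fix $m$, and let $n_0$ be the smallest level of a listed pair that is
active at $m$. Steps $n_0,\dots,m-4$ are non-merging. By (U), at most
$N+5$ of the steps $n_0-2,\dots,m-1$ are not period doubling. If
$A_n\ne0$, then $n=1$ or one of the steps $n-2$, $n-1$ is not period
doubling. So at most $Q=6\ell_*(2N+11)$ listed pairs are active at $m$.

Go through the list in order of increasing $n$, and put each pair into
one of $Q$ classes that has no earlier member active at level $n$. This
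is possible by the bound just proved, and each nonempty class is a
chain. Let $\psi^{(1)},\dots,\psi^{(Q)}$ be the functions given by
Theorem \ref{chain}, with $\psi^{(i)}=0$ for an empty class. Put
\[
\varphi=\tau-\psi^{(1)}-\dots-\psi^{(Q)} .
\]
This step function equals $\tau$ outside $C_0$. By Theorem \ref{chain}
and (\ref{formal}), it satisfies the hypotheses of Proposition
\ref{realize} with $K_0=3Q$. So $f$ is conjugate to a map in
$\mathcal P$. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{stationary}]
Only the number of pieces remains to be checked. Suppose the type is
merging. For $e\in\{L,R\}$, the pairs $(4i,e)$, $i\ge1$, form a chain.
Let $\psi^e$ be its function, and put
\[
\varphi=2-2(T_4^L-1)\psi^L-2(T_4^R-1)\psi^R .
\]
The corresponding vectors in (\ref{recursion}) satisfy $s_{4i}=(2,2)$.
So all $s_n$ are bounded, with entries at least $2$, and Proposition
\ref{realize} applies. The function $\varphi$ has at most eight jumps.
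Together with $c$ they determine at most ten pieces.
\end{proof}

\section{Proof of Theorem \ref{example}}

Write $f=f_*$ and $y=143/31$. The two formulas for $x>0$ both give
$f(y)=64/31$. The images of the two branches overlap on
$(143/32,\,19/4)$, so the average slope is greater than $1$.

\medskip
\noindent{\bf Step 1. The functional equation.} For $x<0$ put
$z=(9/8)^4x\in[-81/32,0)$. Then
\[
\lambda x\mapsto 7+\lambda z\mapsto\frac{19}4+\frac z{36}\mapsto
\frac{71+z}{32}\mapsto\lambda(7+z)=\lambda f(x).
\]
Here the second and third points exceed $y$, since
$19/4+z/36\ge599/128$, and the fourth lies in $(0,y)$.

For $x>0$,
\[
\lambda x\mapsto\frac{64}{81}(\lambda x-2)\mapsto\frac{143+x}{32},
\]
and the last point is at most $y$ exactly when $x\le y$. The orbit
continues with
\[
\frac{158+2x}{81}\mapsto\lambda\,\frac{64}{81}(x-2)\quad(x\le y),\qquad
\frac{487+9x}{256}\mapsto\lambda\,\frac{9x-25}8\quad(x\ge y).
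\]
In both cases the first displayed point lies in $(0,y)$. This proves
$f^4(\lambda x)=\lambda f(x)$. The last formula remains valid for
$y\le x\le25$.

\medskip
\noindent{\bf Step 2. The renormalization.} Put $q=50/81$ and
$p=-7168/6561$. Then
\[
q\mapsto p\mapsto 21/4\mapsto 89/32\mapsto q
\]
is a periodic orbit with multiplier $9/8$. The map $f$ sends
$[-128/81,p)$ and $(21/4,7]$ into $(89/32,21/4)$. It sends this
interval onto $(q,89/32)$, and the latter onto $I_1=(p,q)$. So $I_1$ is
a renormalization interval of type $(LRRR,RLRR)$. Every point off this
periodic orbit enters $I_1$, so $I_1$ is the largest one. By Step 1,
$Rf$ is a rescaled copy of $f$. Hence, for $n\ge1$, $F_n$ is the copy
of $F_1$ rescaled by $\lambda^{n-1}$.

On $(p,0)$ the slopes of $F_1$ are $9/8$ and $(9/8)^4$. On $(0,q)$ we
have $F_1(x)<x$ by Step 1. So every $F_1$-orbit enters $C_1$. It
follows that all points outside a countable set enter every $I_n$. It
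also follows that every periodic orbit comes from a rescaled copy of
the orbit of $q$, and so has multiplier $9/8$.

\medskip
\noindent{\bf Step 3. Metric properties.} Extend $f$ as in Section 2.
The description of floors and entry intervals given there, and
(\ref{var}), do not use the density of preimages of $c$.

By self-similarity, each entry interval of $I_{n+1}$ in $I_n$ misses a
definite proportion of $I_n$. By (\ref{var}), the maximal length of the
entry intervals of $I_n$ in $I_0$ therefore tends to $0$. These
intervals cover $I_0$ up to a countable set, and each contains a
preimage of $c$. So $f$ is expanding.

Let $E_n$ be the union of the $(0,n)$-floors, and $E=\bigcap E_n$. Up
to countable sets, $E_n$ is forward invariant and every orbit enters
it. So every invariant probability measure without atoms is carried by
$E$.

If $J$ is an entry interval of $I_n$, the entry map sends $E\cap J$
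into $C_n$. The proportion of $C_n$ in $I_n$ is a constant less than
$1$ for $n\ge1$. By (\ref{var}), $E$ misses a definite proportion of
$J$. Since the entry intervals shrink, the Lebesgue density theorem
shows that $E$ has measure zero. So $f$ has no absolutely continuous
invariant probability measure. \hfill$\Box$

\end{document}
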